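# The inviscid limit for the compressible Euler system with non-local interactions under Oleinik's one-sided condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Březina and Mácha proved that measure-valued solutions of the compressible Navier–Stokes system with non-local interactions converge to a strong Euler solution as the viscosity $\varepsilon$ vanishes. For convex pressure laws, we replace the strong solution by any bounded, vacuum-free, energy-admissible weak solution whose velocity is one-sided Lipschitz. No other regularity is assumed. Even without interactions, this removes the Besov hypothesis from the uniqueness theorem of Feireisl, Ghoshal and Jana. We also show that such solutions become $H^1$ instantly. If the one-sided Lipschitz constant is bounded, the relative energy is $O(\varepsilon\log(1/\varepsilon))$, which is optimal up to the logarithm.

## 1. Setting and results

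### 1.1. Setting

Let $\Omega=\mathbb R^d/(2\mathbb Z)^d$, $d\ge1$. Functions on $\Omega$ are identified with periodic functions on $\mathbb R^d$. We consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\varepsilon\Delta u+\rho f[\rho,\rho u](x,u),\tag{1.1}
$$
where
$$
f[\rho,m](x,v)=(1-H(|v|^2))v-\nabla K*\rho+\psi*m-v\,\psi*\rho .
$$
Put $P(s)=s\int_1^sp(z)z^{-2}dz$. As in [BM], we assume
$$
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'>0,\quad \liminf_{s\to\infty}p'(s)>0,\quad\liminf_{s\to\infty}\frac{P(s)}{p(s)}>0 .
$$
The function $H\in C^1[0,\infty)$ is bounded, $K\in C^2(\Omega)$ is even, and $\psi\in C^1(\Omega)$.

For a function $g$ write $g(s|b)=g(s)-g(b)-g'(b)(s-b)$. The energy and relative energy densities are
$$
e(s,v)=\tfrac12s|v|^2+P(s),\qquad \eta(s,v|b,w)=\tfrac12s|v-w|^2+P(s|b).
$$
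They are related by
$$
\eta(s,v|b,w)=e(s,v)-sv\cdot w-s\theta+p(b),\qquad \theta=P'(b)-\tfrac12|w|^2.\tag{1.2}
$$

**Definition.** Fix $c_0>0$. A *dissipative measure-valued (DMV) solution* with viscosity $\varepsilon\ge0$ and finite-energy data $(\rho_0,u_0)$ consists of:

- probability measures $\nu_{t,x}$ in the variables $(s,v)\in[0,\infty)\times\mathbb R^d$, with $\int\langle\nu,e\rangle dx\in L^\infty(0,T)$ and $\nu_{0,x}=\delta_{(\rho_0(x),u_0(x))}$;
- a defect $0\le D\in L^\infty(0,T)$ and matrix-valued measures $\mu(t)$ with $|\mu(t)|(\Omega)\le c_0D(t)$;
- a matrix field $Z\in L^2((0,T)\times\Omega)$.

With $\rho=\langle\nu,s\rangle$, $m=\langle\nu,sv\rangle$ and $f=f[\rho,m]$, we require for a.e. $\tau$ and all $C^1$ test functions that
$$
\Big[\int\rho\phi\Big]_0^\tau=\int_0^\tau\!\!\int\rho\,\partial_t\phi+m\cdot\nabla\phi,
$$
$$
\Big[\int m\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int\Big(m\cdot\partial_t\varphi+\big(\langle\nu,sv\otimes v+p(s)I\rangle-\varepsilon Z\big):\nabla\varphi+\langle\nu,sf\rangle\cdot\varphi\Big)+\int_0^\tau\!\!\int\nabla\varphi:d\mu\,dt,
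$$
$$
\Big[\int\langle\nu,e\rangle\Big]_0^\tau+D(\tau)+\varepsilon\int_0^\tau\|Z\|_2^2\le\int_0^\tau\!\!\int\langle\nu,sv\cdot f\rangle+c_0\int_0^\tau D .
$$

The solutions of [BM] are those with $Z=\nabla\langle\nu,v\rangle$. Their energy inequality takes the form above because the continuity equation gives $[\frac12\int\rho K*\rho]_0^\tau=\int_0^\tau\int m\cdot\nabla K*\rho$. Finite-energy weak solutions are DMV solutions with $D=0$ and $\mu=0$.

The limit $V=(r,U)$ will be a distributional solution of (1.1) with $\varepsilon=0$ and data $V_0$, such that
$$
0<r_*\le r\le r^*,\qquad |U|\le U^*.\tag{1.3}
$$
Write $M=rU$ and $F=f[r,M](x,U)$. We take $(r,M)$ weakly continuous on $[0,T]$. By convexity, (1.3) then holds at every time. The relative energy is
$$
\mathcal E(t)=\int_\Omega\langle\nu_{t,x},\eta(s,v|V(t,x))\rangle\,dx .
$$

Let $\ell\in L^1(0,T)$, normalised by $\ell\ge1$, and put $L(t)=\int_0^t\ell$. Our two conditions on $V$ are Oleinik's one-sided bound
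$$
\operatorname{sym}\nabla U(t)+\ell(t)I\ge0\quad\text{in distributions, for a.e. }t,\tag{O}
$$
and the energy inequality at the final time,
$$
\int e(V(T))\le\int e(V_0)+\int_0^T\!\!\int M\cdot F.\tag{E}
$$
Condition (O) is equivalent to $(U(t,x)-U(t,y))\cdot(x-y)\ge-\ell(t)|x-y|^2$ for a.e. $x,y\in\mathbb R^d$. On its own it allows expansion shocks.

### 1.2. Previous results

Březina and Mácha [BM] proved that $\mathcal E+D\to0$ as $\varepsilon\to0$, provided $\mathcal E(0)\to0$ and $V$ is a strong solution.

For the Euler system without forces, planar rarefaction waves are unique [CC, FK] and are inviscid limits [FN, LWW]. To my knowledge, the best general theorem below Lipschitz regularity is due to Feireisl, Ghoshal and Jana [FGJ]. For $p=a\rho^\gamma$, they prove that $V$ is unique among dissipative Euler solutions if it satisfies (1.3), (O), and
$$
r,U\in C([0,T];L^1)\cap B^{\alpha}_{q,\infty}((t_0,T)\times\Omega)\ \text{ for all }t_0>0,\qquad \alpha>\tfrac12,\quad q\ge\tfrac{4\gamma}{\gamma-1}.\tag{1.4}
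$$
Ghoshal, Jana and Koumatos [GJK] extend this to general systems and can dispense with Besov regularity in time. Ghoshal, Jana and Wiedemann [GJW] allow certain vacuum states. Both papers still assume more than half a derivative of the reference solution.

Other recent work goes in different directions. It treats Riesz interactions with regular reference solutions [Ch, SXZ], one-dimensional non-local limits [CCYZ], and small planar shocks with nearly planar data and density-dependent viscosity [CCVW].

### 1.3. New results

We assume (1.3) and one of the following alternatives.

**(A)** The pressure $p$ is convex and $V$ satisfies (O) and (E). The DMV solutions considered have $\mu$ symmetric and positive semidefinite.

**(B)** $\|\nabla U(t)\|_\infty\le\ell(t)$ for a.e. $t$.

Case (A) is the main one. Its sign condition on $\mu$ is part of the definition in [FGJ]. It also holds for the solutions constructed in [BM], where $\mu$ is the concentration defect of $\rho u\otimes u+p(\rho)I$. Case (B) is included so that the inviscid limit theorem of [BM] is contained in full.

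**Theorem 1 (automatic regularity).** *Under (A) or (B), $V$ satisfies the energy equality between any two times and belongs to $C([0,T];L^2)$. For every $t\in(0,T]$,*
$$
\|\nabla r(t)\|_2^2+\|\nabla U(t)\|_2^2+\int_t^T\|\nabla U\|_3^3\le C\,\frac{L(t)}{t^2}.
$$

**Theorem 2 (inviscid limit and uniqueness).** *Under (A) or (B), every DMV solution with $0<\varepsilon\le\frac12$ and $\mathcal E(0)\le1$ satisfies*
$$
\operatorname*{ess\,sup}_{(0,T)}(\mathcal E+D)+\varepsilon\int_0^T\|Z\|_2^2\le C\big(\mathcal E(0)+\Gamma(\varepsilon)\big).
$$
*Here $\Gamma$ is independent of the DMV solution, and $\Gamma(\varepsilon)\to0$ as $\varepsilon\to0$. One may take*
$$
\Gamma(\varepsilon)=\begin{cases}\varepsilon\log(1/\varepsilon)&\text{if }\ell\in L^\infty,\\ \varepsilon^{1-1/q}&\text{if }\ell\in L^q,\ 1<q<\infty,\\ \varepsilon(1+\|\nabla V_0\|_2^2)&\text{if }V_0\in H^1.\end{cases}
$$
*For $\varepsilon=0$ and $\mathcal E(0)\le1$,*
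$$
\mathcal E(\tau)+D(\tau)\le e^{CL(\tau)}\mathcal E(0)\quad\text{for a.e. }\tau.\tag{1.5}
$$
*In particular, $V$ is the only such DMV Euler solution with data $V_0$. If $K=\psi=0$, the restriction $\mathcal E(0)\le1$ is unnecessary.*

Constants depend only on $d,T,p,H,K,\psi,c_0$, the bounds (1.3), and $\|\ell\|_1$. In the first two rates they also depend on $q$ and $\|\ell\|_q$.

Hypothesis (1.4) implies (E), by the commutator argument of Corollary 8 on interior time intervals and by continuity. So Theorem 2 contains the theorem of [FGJ].

**Theorem 3 (optimality).**

*(a) Condition (E) is necessary. Let $V$ be a weak solution satisfying (1.3). If $\mathcal E(0)+\operatorname{ess\,sup}(\mathcal E+D)\to0$ along some sequence of DMV solutions, then (E) holds.*

*(b) Condition (O) is necessary for stability of the form (1.5). Let $f=0$ and $p\in C^\infty(0,\infty)$, and let $V\in C([0,T];L^2)$ satisfy (1.3). Suppose that, for some $0\le\lambda\in L^1(0,T)$,*
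$$
\mathcal E(t_1)\le\exp\Big(\int_{t_0}^{t_1}\lambda\Big)\mathcal E(t_0)
$$
*for every smooth Euler solution with positive density on any $[t_0,t_1]\subset[0,T]$. Then (O) holds with $\ell=\max(1,\lambda/2)$.*

*(c) Let $d\in\{2,3\}$, $f=0$ and $p=\rho^3/3$. There is a solution $V$ satisfying (A) with $\ell=1$ such that $\|\nabla U(t)\|_2^2\ge c/t$. Moreover, every finite-energy weak solution of (1.1) with data $V_0$ and $0<\varepsilon\le\frac12$ has $\operatorname{ess\,sup}\mathcal E\ge c\varepsilon$.*

We do not treat vacuum, shocks or singular kernels, and we do not know whether the logarithm can be removed.

### 1.4. Method and credit

The framework is Dafermos's relative energy method [Da]. There are four further steps.

1. A density-weighted (Favre) filter with a *Gaussian* kernel turns the energy flux into a product of covariances. This shows that (E) excludes jumps of $U$. For blow-up analysis of the energy flux of incompressible $BV$ solutions, see [DI].
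2. An interaction identity transfers regularity from $U$ to $r$. It is related to Lions's pressure estimates [Li] and to the interaction identities of [CKSTT, GP].
3. These steps make the commutators of [CET, FGJ] vanish, but only in $L^1$. Doubling the space variable, as in [Kr, Ku], makes this enough even against unbounded solutions. It exploits the affine dependence of the cross terms in (1.2) on $(\theta,w)$, which also underlies [Br].
4. The term that is usually discarded because of its sign controls $\nabla U$ in $L^3$. Together with step 2, this gives the smoothing estimate and the rates.

## 2. Preliminaries

Fix a smooth radial mollifier $\omega$ of unit mass, positive on the open unit ball and zero outside it. For $\delta>0$ put $\omega_\delta=\delta^{-d}\omega(\cdot/\delta)$ and $g_\delta=\omega_\delta*g$. Write $\Delta_zg=g(\cdot+z)-g$ and
$$
Y_\delta(t)=\int_{\mathbb R^d}\omega_\delta(z)\|\Delta_zV(t)\|_2^2\,dz .
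$$
Since $\nabla\omega_{\delta/4}$ has mean zero and is bounded by $C\delta^{-1}\omega_\delta$,
$$
\|\nabla V_{\delta/4}\|_2^2\le C\delta^{-2}Y_\delta.\tag{2.1}
$$

**Lemma 4.** *Let $(b,w)$ and $(b',w')$ obey the bounds (1.3). For all $s\ge0$ and $v\in\mathbb R^d$,*
$$
(s-b)^2\le C(1+s)P(s|b),\qquad s\le C(1+P(s|b)),\qquad |p(s|b)|\le CP(s|b),\tag{2.2}
$$
$$
\eta(s,v|b,w)\le C\big(\eta(s,v|b',w')+|b-b'|^2+|w-w'|^2\big).\tag{2.3}
$$
*Moreover, $\eta(b',w'|b,w)$ is comparable to $|b-b'|^2+|w-w'|^2$.*

*Proof.* We have $P''(s)=p'(s)/s\ge c/(1+s)$ for $s\ge r_*/2$. Taylor's integral formula gives the first inequality; if $s<b$, integrate only over $[(s+b)/2,b]$. Hence $1+s\le CP(s|b)$ outside $[r_*/2,2r^*]$, which gives the second.

The third inequality follows from Taylor's formula on $[r_*/2,2r^*]$. Outside this interval it follows from $p(s)\le C(1+|P(s)|)\le C(1+s+P(s|b))$.

For (2.3), use
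$$
P(s|b)=P(s|b')+P(b'|b)+(P'(b')-P'(b))(s-b'),
$$
the bound $|v-w|^2\le2|v-w'|^2+2|w-w'|^2$, and the first two inequalities of (2.2). The last assertion is Taylor's formula. ∎

The next lemma is a version of the $BV$ estimate for monotone maps [AA].

**Lemma 5.** *If (O) holds at time $t$, then $U(t)\in BV$ and $|\nabla U(t)|(\Omega)\le C\ell(t)$. Hence $\|\Delta_zU(t)\|_1\le C\ell(t)|z|$.*

*Proof.* The smooth periodic field $u=U_\sigma(t)/\ell(t)$ satisfies $(u(x)-u(y))\cdot(x-y)\ge-|x-y|^2$. Given $x,y\in\Omega$, let $i$ maximise $|u_i(x)-u_i(y)|$. Choose representatives with
$$
x-y\in[-1,1]^d-2d\operatorname{sgn}(u_i(x)-u_i(y))e_i .
$$
This gives $d\,|u_i(x)-u_i(y)|\le|x-y|^2$, so $\operatorname{osc}u\le C$.

The map $S(x)=2x+u(x)$ satisfies $|S(x)-S(y)|\ge|x-y|$. It is therefore injective, and all singular values of $\nabla S$ are at least $1$. Hence
$$
\int_{[-1,1]^d}|\nabla S|\le C\int_{[-1,1]^d}|\det\nabla S|=C\,|S([-1,1]^d)|\le C .
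$$
Let $\sigma\to0$. ∎

We use one structural fact about $BV$ [AFP, Lemma 3.76 and Theorem 3.78]. If $U\in BV$, then for $|\nabla U|$-a.e. $y$ the functions $z\mapsto U(y+\sigma z)$ converge in $L^1_{\rm loc}$ as $\sigma\to0$. The limit is either constant or takes two distinct values $U^\pm$ on half-spaces $\{\pm z\cdot n>0\}$, $|n|=1$.

Finally, let $k$ be either $\omega_\sigma$ or the Gaussian of variance $\sigma^2$. Define
$$
b=k*r,\qquad w=\frac{k*M}{b},\qquad R=k*(rU\otimes U+p(r)I)-(b\,w\otimes w+p(b)I).
$$
The pair $(b,w)$ obeys (1.3), is smooth in $x$ and Lipschitz in $t$. For each $t$ it converges boundedly a.e. to $V(t)$ as $\sigma\to0$. It solves
$$
\partial_tb+\operatorname{div}(bw)=0,\qquad \partial_tw+(w\cdot\nabla)w+\nabla P'(b)=a:=\frac{k*(rF)-\operatorname{div}R}{b}.\tag{2.4}
$$
Consequently,
$$
\Big[\int e(b,w)\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int bw\cdot a=\int_{t_0}^{t_1}\!\!\int\nabla w:R+w\cdot k*(rF).\tag{2.5}
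$$

## 3. The energy inequality excludes jumps

**Proposition 6.** *Under (A) or (B), $\int_0^T\|\Delta_zU\|_2^2\,dt=o(|z|)$ as $z\to0$.*

*Proof.* In case (B), $\|\Delta_zU\|_2^2/|z|\le C\min(\ell,\ell^2|z|)$, and dominated convergence applies. Assume (A), and take $k$ Gaussian.

**Step 1: the flux in terms of covariances.** Let $G$ be the standard Gaussian measure. For fixed $(t,x)$ set
$$
u(z)=U(t,x+\sigma z),\qquad \mathbb P(dz)=\frac{r(t,x+\sigma z)}{b(t,x)}\,G(dz).
$$
Then $\mathbb P$ is a probability measure with $\lambda G\le\mathbb P\le\lambda^{-1}G$, where $\lambda=r_*/r^*$. We have $w=\int u\,d\mathbb P$. Differentiating the Gaussian gives the first of the identities
$$
\sigma\nabla w=\operatorname{Cov}_{\mathbb P}(u,z),\qquad R=b\operatorname{Cov}_{\mathbb P}(u,u)+\big(k*p(r)-p(b)\big)I,
$$
and the second is the definition of $R$. By (O),
$$
\operatorname{div}w=\frac1{2\sigma}\iint(u(z)-u(z'))\cdot(z-z')\,d\mathbb P\,d\mathbb P\ge-C\ell(t).
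$$
The function $k*p(r)-p(b)$ is nonnegative by convexity. It is bounded and tends to zero a.e. So its contribution to (2.5) is at least $-o(1)$. Put
$$
B^\sigma=\operatorname{Cov}_{\mathbb P}(u,z):\operatorname{Cov}_{\mathbb P}(u,u),\qquad h^\sigma=\iint|u(z)-u(z')|\,dG\,dG .
$$
Then (2.5) and (E) give
$$
\limsup_{\sigma\to0}\frac1\sigma\int_0^T\!\!\int b\,B^\sigma\le0.\tag{3.1}
$$

**Step 2: asymptotic coercivity.** Let $N^\sigma=\big(\frac{\lambda^4}4(h^\sigma)^3-B^\sigma\big)_+$. We claim that
$$
\int_0^T\!\!\int N^\sigma=o(\sigma).\tag{3.2}
$$
Since $u$ is bounded, $|\operatorname{Cov}_{\mathbb P}(u,u)|\le Ch^\sigma$ and $|\operatorname{Cov}_{\mathbb P}(u,z)|\le C(h^\sigma)^{1/2}$. Thus $g^\sigma=N^\sigma/h^\sigma$, defined as zero where $h^\sigma=0$, satisfies
$$
0\le g^\sigma\le C(h^\sigma)^{1/2}\le C.\tag{3.3}
$$

Let $\chi$ be the density of the image of the measure $|z-z'|\,G(dz)G(dz')\,d\vartheta$, $\vartheta\in[0,1]$, under the map $\vartheta z+(1-\vartheta)z'$. It is even and continuous, with Gaussian decay. Integration along segments, applied to smooth approximations of $U(t)$, gives
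$$
h^\sigma\le\sigma\,\big(\sigma^{-d}\chi(\cdot/\sigma)\big)*|\nabla U(t)| .
$$
Therefore
$$
\frac1\sigma\int_\Omega N^\sigma dx\le\int_\Omega\int_{\mathbb R^d}\chi(\zeta)\,g^\sigma(t,y+\sigma\zeta)\,d\zeta\;d|\nabla U(t)|(y)\le C\ell(t).
$$
By dominated convergence, it suffices to show that $g^\sigma(t,y+\sigma\zeta)\to0$ for every $\zeta$ and every $y$ at which the blow-up described in Section 2 exists. We now evaluate all quantities at $x=y+\sigma\zeta$.

If the blow-up is constant, then $h^\sigma\to0$ and (3.3) applies.

Otherwise the blow-up is a jump, and it is monotone by (O). So $(U^+-U^-)\cdot\xi\ge0$ whenever $\xi\cdot n>0$. This forces $U^+-U^-=jn$ with $j>0$. Hence
$$
u\to U^-+jn\mathbf 1_\Pi\ \text{ in }L^2(G),\qquad \Pi=\{z:(\zeta+z)\cdot n>0\}.
$$
Put $\beta=G(\Pi)G(\Pi^c)\in(0,\frac14]$. The measures $\mathbb P$ need not converge, but the bound $\mathbb P\le\lambda^{-1}G$ gives
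$$
h^\sigma\to2j\beta,\qquad B^\sigma=j^3\,\mathbb P(\Pi)\mathbb P(\Pi^c)\int_\Pi\int_{\Pi^c}(z-z')\cdot n\;\mathbb P(dz')\mathbb P(dz)+o(1).
$$
The integrand is positive, so we can use $\mathbb P\ge\lambda G$. The same double integral for $G$ equals $(2\pi)^{-1/2}e^{-(\zeta\cdot n)^2/2}$. This is at least $\beta/2$, by the Gaussian tail bound $\beta\le\frac12e^{-(\zeta\cdot n)^2/2}$. Thus
$$
\liminf B^\sigma\ge\tfrac12\lambda^4j^3\beta^2\ge\tfrac14\lambda^4(2j\beta)^3 .
$$
Hence $N^\sigma\to0$ and $g^\sigma\to0$ at these points, which proves (3.2).

**Step 3: conclusion.** We have $\frac14\lambda^4r_*(h^\sigma)^3\le bB^\sigma+r^*N^\sigma$. So (3.1) and (3.2) give $\iint(h^\sigma)^3=o(\sigma)$. Since $\iint h^\sigma\le C\sigma$, Cauchy–Schwarz gives $\|h^\sigma\|_{L^2_{t,x}}=o(\sigma^{1/2})$.

The kernels $\omega_\sigma-\omega_{\sigma/2}$ and $\sigma\nabla\omega_\sigma$ have mean zero and are bounded by $Ck$. Hence
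$$
|U_\sigma-U_{\sigma/2}|+\sigma|\nabla U_\sigma|\le Ch^\sigma .
$$
Summing over dyadic scales gives $\|U-U_\sigma\|_{L^2_{t,x}}=o(\sigma^{1/2})$. Finally, use $\|\Delta_zU\|\le2\|U-U_\sigma\|+|z|\,\|\nabla U_\sigma\|$ with $\sigma=|z|$. ∎

## 4. The density is as regular as the velocity

**Proposition 7.** *Assume (1.3) and (O). For $0\le t_0<t_1\le T$ and $\delta>0$,*
$$
\int_{t_0}^{t_1}Y_\delta\le C\int_{|z|<\delta}\left(\frac{\int_{t_0}^{t_1}\|\Delta_zU\|_2^2\,dt}{|z|^d}+\frac{\|\Delta_zU(t_0)\|_1+\|\Delta_zU(t_1)\|_1}{|z|^{d-1}}\right)dz+C\delta^2\int_{t_0}^{t_1}\ell .
$$

*Proof.* For $0<\sigma<\delta$, let $X$ be the gradient of the Newtonian potential of $\omega_\sigma-\omega_\delta$:
$$
X(z)=\frac{z}{|\mathbb S^{d-1}|\,|z|^d}\int_{B_{|z|}}(\omega_\sigma-\omega_\delta).
$$
This field is smooth, odd and supported in $\overline B_\delta$. Its gradient is symmetric and even, and $\operatorname{div}X=\omega_\sigma-\omega_\delta$. Uniformly in $\sigma$ and $\delta$, we have $|X|\le C|z|^{1-d}$ and $|\nabla X|\le C|z|^{-d}$. Define
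$$
\mathcal I(t)=\int_\Omega M\cdot(X*r)=\frac12\int_{\mathbb R^d}\int_\Omega r(x)r(x+z)\,X(z)\cdot\Delta_zU(x)\,dx\,dz .
$$
Test the momentum equation with $X*r$, whose time derivative is $-X*\operatorname{div}M$. This gives
$$
\mathcal I'=\int(rU\otimes U+p(r)I):(\nabla X*r)+rF\cdot(X*r)-M\cdot(X*\operatorname{div}M).
$$
Symmetrising in the two points $x$ and $x+z$, we obtain
$$
\mathcal I'=\int p(r)(r_\sigma-r_\delta)+\frac12\iint r(x)r(x+z)\big[\nabla X(z):\Delta_zU\otimes\Delta_zU+X(z)\cdot\Delta_zF\big]dx\,dz .
$$
By Lemma 5, $\|\Delta_zF\|_1\le C(\|\Delta_zU\|_1+|z|)\le C\ell|z|$. Integrate in time, use the bounds on $X$, and let $\sigma\to0$. The pressure term tends to the time integral of
$$
\int p(r)(r-r_\delta)=\frac12\iint\omega_\delta(z)\,\Delta_zp(r)\,\Delta_zr\ge c\int\omega_\delta(z)\|\Delta_zr\|_2^2\,dz .
$$
This bounds the density part of $Y_\delta$. The velocity part is bounded because $\omega_\delta(z)\le C|z|^{-d}$. ∎

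**Corollary 8.** *Assume (A) or (B), and take $k=\omega_\sigma$ in (2.4). As $\sigma\to0$,*
$$
a\to F,\qquad \nabla w-\nabla U_\sigma\to0\qquad\text{in }L^1((0,T)\times\Omega).\tag{4.1}
$$
*The energy equality holds between any two times, and $V\in C([0,T];L^2)$.*

*Proof.* Apply Proposition 7 on $[0,T]$. Proposition 6 and the continuity of translations in $L^1$ give $\int_0^TY_\delta=o(\delta)$.

The pair $\mathcal U=(r,M)$ takes values in a compact convex subset of $\{r>0\}$. For $\Psi$ of class $C^2$ near this set,
$$
\nabla\big(\Psi(\mathcal U)_\sigma-\Psi(\mathcal U_\sigma)\big)(x)=\int\nabla\omega_\sigma(z)\,\Psi\big(\mathcal U(x-z)\,\big|\,\mathcal U_\sigma(x)\big)\,dz .
$$
The Taylor remainder $\Psi(\cdot|\cdot)$ is quadratic. So the $L^1_{t,x}$ norm of this expression is at most $C\sigma^{-1}\int_0^TY_{2\sigma}$, which tends to zero. Taking $\Psi=M\otimes M/r+p(r)I$ and $\Psi=M/r$ proves (4.1).

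The energy equality now follows from (2.5). By weak continuity and (1.2), it implies $\int\eta(V(t)|V(t_0))\to0$ as $t\to t_0$. ∎

## 5. A relative energy inequality with doubled variables

Assume (A) or (B). Consider a DMV solution with mass $\int\rho_0\le C$. By (2.2), this bound holds when $\mathcal E(0)\le1$. For a function $\Phi(s,v,x,y)$ write
$$
[\![\Phi]\!]=\int_\Omega\int_{\mathbb R^d}\omega_\delta(x-y)\langle\nu_{t,x},\Phi\rangle\,dy\,dx .
$$
Take $k=\omega_\sigma$ in (2.4), put $\Sigma_\sigma=\operatorname{sym}\nabla U_\sigma+\ell I\ge0$, and define
$$
J_\delta=[\![\eta(s,v|V(t,y))]\!],\qquad Q_{\delta,\sigma}=[\![s\,(v-w(y))\cdot\Sigma_\sigma(y)(v-w(y))]\!]\ge0 .
$$

**Proposition 9.** *For every $\delta>0$ and a.e. $\tau$,*
$$
\begin{aligned}
J_\delta(\tau)&+D(\tau)+\frac\varepsilon2\int_0^\tau\|Z\|_2^2+\liminf_{\sigma\to0}\int_0^\tau Q_{\delta,\sigma}\\
&\le J_\delta(0)+C\int_0^\tau\big(\ell\,(J_\delta+D)+\delta^2\big)+\frac\varepsilon2\int_0^\tau\|\nabla U_\delta\|_2^2 .
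\end{aligned}\tag{5.1}
$$

*Proof.* **Step 1: the inequality at fixed $\sigma$.** Let $\theta=P'(b)-\frac12|w|^2$ and
$$
\mathcal F=s(v-w)\otimes(v-w)+p(s|b)I .
$$
By Lemma 4, $|\mathcal F|\le C\eta(s,v|b,w)$. For constant $v$, (2.4) gives
$$
(\partial_t+v\cdot\nabla)P'(b)=-p'(b)\operatorname{div}w+(v-w)\cdot\nabla P'(b),
$$
$$
(\partial_t+v\cdot\nabla)w=a-\nabla P'(b)+((v-w)\cdot\nabla)w,
$$
and $\partial_tp(b)+\operatorname{div}(p(b)w)=(p(b)-bp'(b))\operatorname{div}w$. Combining these, for every constant state $(s,v)$,
$$
\begin{aligned}
-s(\partial_t\theta+v\cdot\nabla\theta)&-sv\cdot\partial_tw-(sv\otimes v+p(s)I):\nabla w\\
&+\partial_tp(b)+\operatorname{div}(p(b)w)=-\mathcal F:\nabla w-s(v-w)\cdot a .
\end{aligned}\tag{5.2}
$$
By (1.2),
$$
J_{\delta,\sigma}:=[\![\eta(s,v|b(y),w(y))]\!]=\int\langle\nu,e\rangle-m\cdot w_\delta-\rho\,\theta_\delta+p(b).
$$
Use $\theta_\delta$ and $w_\delta$ as test functions for the DMV solution. They are smooth in space and Lipschitz in time, so they are admissible by mollification in time. Subtract the resulting identities from the energy inequality. Then apply (5.2) at the point $y$, noting that $[\![\operatorname{div}(p(b)w)(y)]\!]=0$. We obtain
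$$
\begin{aligned}
[J_{\delta,\sigma}]_0^\tau+D(\tau)+\varepsilon\int_0^\tau\|Z\|_2^2\le{}&\int_0^\tau[\![-\mathcal F:\nabla w+s(v-w)\cdot(f-a)]\!]\\
&+\int_0^\tau\Big(\varepsilon\int Z:\nabla w_\delta-\int\nabla w_\delta:d\mu+c_0D\Big).
\end{aligned}\tag{5.3}
$$
Inside the brackets, $b,w,a$ are evaluated at $y$, and $f$ is evaluated at $(x,v)$.

**Step 2: the limit $\sigma\to0$ at fixed $\delta$.** The finite-energy bound implies
$$
\omega_\delta*\langle\nu,1+s+s|v|^2+|P(s)|\rangle\in L^\infty((0,T)\times\Omega).
$$
So the $L^1$ convergence (4.1) lets us replace $\nabla w$ by $\nabla U_\sigma$ and $a$ by $F$ inside the brackets, with error $o(1)$. Next,
$$
-\mathcal F:\nabla U_\sigma\le-s(v-w)\cdot\Sigma_\sigma(v-w)+C\ell\,\eta(s,v|b,w).
$$
In case (A) this uses $0\le p(s|b)\le C\eta$ and $\operatorname{div}U_\sigma\ge-d\ell$. In case (B) it uses $|p(s|b)|\le C\eta$ and $|\operatorname{div}U_\sigma|\le C\ell$.

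Move $Q_{\delta,\sigma}$ to the left-hand side. All other terms converge by dominated convergence, with $(b,w)$ replaced by $(r,U)$. Young's inequality handles the viscous term. Also $-\int\nabla U_\delta:d\mu\le C\ell D$, by (O) and the sign of $\mu$ in case (A), and directly in case (B).

**Step 3: the force.** By (2.2), Cauchy–Schwarz and the mass bound,
$$
\|\rho-r_\delta\|_1+\|m-M_\delta\|_1\le C[\![\,|s-r(y)|+s|v-U(y)|\,]\!]\le CJ_\delta^{1/2}.\tag{5.4}
$$
The map $g(v)=(1-H(|v|^2))v$ is locally Lipschitz with linear growth. So $|g(v)-g(v')|\le C|v-v'|$ whenever $|v'|\le U^*$. The kernels $\nabla K$ and $\psi$ are bounded and Lipschitz. Hence, for $|x-y|\le\delta$,
$$
|f(x,v)-F(y)|\le C\big(|v-U(y)|+J_\delta^{1/2}+\delta\big).\tag{5.5}
$$
It follows that $[\![s(v-U(y))\cdot(f-F(y))]\!]\le C(J_\delta+\delta^2)$, which proves (5.1). ∎

The mass bound was used only for the terms containing $K$ and $\psi$.

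## 6. Proof of Theorem 1

We first compare $V$ with itself and keep the term $Q_{\delta,\sigma}$.

**Lemma 10.** *For $0\le t_0\le t_1\le T$ and $\delta>0$,*
$$
Y_\delta(t_1)+\delta^2\int_{t_0}^{t_1}\|\nabla U_{\delta/4}\|_3^3\le C\big(Y_\delta(t_0)+\delta^2\big).\tag{6.1}
$$

*Proof.* By Corollary 8, $\nu=\delta_V$ is a DMV solution starting at $t_0$, with $\varepsilon=0$, $D=0$ and $\mu=0$. Its defining relations hold at every time. For this solution $J_\delta$ is comparable to $Y_\delta$. Proposition 9 and Gronwall's lemma give
$$
\sup_{[t_0,t_1]}Y_\delta+\liminf_{\sigma\to0}\int_{t_0}^{t_1}Q_{\delta,\sigma}\le C(Y_\delta(t_0)+\delta^2).\tag{6.2}
$$

Let $A=\nabla U_{\delta/4}$, with the convention $A_{ij}=\partial_j(U_{\delta/4})_i$. If $|y-y'|\le\delta/4$, then $|\nabla\omega_{\delta/4}(y'-x)|\le C\delta^{-1}\omega_\delta(y-x)$. So for every $\xi\in\mathbb R^d$,
$$
\delta^2|A(y')^T\xi|^2\le C\int\omega_\delta(x-y)\,|\xi\cdot(U(x)-w(y))|^2\,dx .
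$$
Average this inequality between quadratic forms against $\omega_{\delta/4}(y-y')\,dy'$. Then contract with $\Sigma_\sigma(y)\ge0$ and integrate in $y$. This gives
$$
Q_{\delta,\sigma}\ge c\delta^2\int AA^T:(\omega_{\delta/4}*\Sigma_\sigma).
$$
As $\sigma\to0$, the right-hand side converges in $L^1(t_0,t_1)$ to $c\delta^2\int AA^T:(\operatorname{sym}A+\ell I)$.

Let $\Lambda$ be the largest eigenvalue of $\operatorname{sym}A$, with unit eigenvector $\xi$. If $\Lambda\ge\ell$, then $|\operatorname{sym}A|\le C\Lambda$ and
$$
AA^T:(\operatorname{sym}A+\ell I)\ge\Lambda|A^T\xi|^2\ge\Lambda^3 .
$$
If $\Lambda<\ell$, then $|\operatorname{sym}A|\le C\ell$. In both cases,
$$
|\operatorname{sym}A|^3\le C\,AA^T:(\operatorname{sym}A+\ell I)+C\ell|A|^2 .
$$
Now use (6.2), (2.1), and Korn's inequality $\|\nabla u\|_3\le C\|\operatorname{sym}\nabla u\|_3$ for periodic fields. ∎

*Proof of Theorem 1.* The first two assertions are in Corollary 8. For $\kappa>0$ define
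$$
\mathcal N(t)=1+\sup_{\delta>0}\frac{Y_\delta(t)}{(\delta+\kappa)^2}\le1+C\kappa^{-2}.
$$
All constants below are independent of $\kappa$. Fix $t\in(0,T]$ and put $\Theta=(L(t)\mathcal N(t/2))^{1/2}$.

By Lemmas 5 and 10, for every $\sigma>0$,
$$
\int_{t/2}^t\|\nabla U_\sigma\|_2^2\le\Big(\int_{t/2}^t\|\nabla U_\sigma\|_1\Big)^{1/2}\Big(\int_{t/2}^t\|\nabla U_\sigma\|_3^3\Big)^{1/2}\le C\Theta\Big(1+\frac\kappa\sigma\Big).
$$
Since $\widehat\omega(\xi)\ge\cos1$ for $|\xi|\le1$, Plancherel's theorem gives, for every $\Lambda>0$,
$$
\sum_{\xi\in\pi\mathbb Z^d,\ |\xi|\le\Lambda}|\xi|^2\int_{t/2}^t|\widehat U(\xi)|^2\le C\Theta(1+\kappa\Lambda).
$$
Split the frequencies at the radii $2^j/|z|$, $j\ge0$. This yields
$$
\int_{t/2}^t\|\Delta_zU\|_2^2\le C\Theta|z|^2\sum_{j\ge0}4^{-j}\Big(1+\frac{2^j\kappa}{|z|}\Big)\le C\Theta(|z|^2+\kappa|z|).\tag{6.3}
$$

Choose $t_0\in(t/2,2t/3)$ and $t_1\in(5t/6,t)$ at which (O) holds and $\ell(t_i)\le6L(t)/t$. Proposition 7, Lemma 5 and (6.3) give
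$$
\int_{t_0}^{t_1}Y_\delta\le C(\delta+\kappa)^2\big(\Theta+L(t)/t\big).
$$
By (6.1), $Y_\delta(t)\le C(Y_\delta(\tau)+\delta^2)$ for all $\tau\in[t_0,t_1]$. Average over $\tau$ and use $1\le TL(t)/t^2$ to obtain
$$
\mathcal N(t)\le C\big(\Theta/t+L(t)/t^2\big).
$$
Thus $\phi(t)=t^2\mathcal N(t)$ satisfies
$$
\phi(t)\le C\big(L(t)\phi(t/2)\big)^{1/2}+CL(t)\le\tfrac12\phi(t/2)+CL(t).
$$
Since $\phi$ is bounded and $L$ is increasing, iteration gives $\phi(t)\le CL(t)$. Letting $\kappa\to0$, we obtain
$$
Y_\delta(t)\le C\delta^2L(t)/t^2\qquad\text{for all }\delta>0.\tag{6.4}
$$
The $H^1$ bound follows from (2.1) as $\delta\to0$. The $L^3$ bound follows in the same way from (6.1) on $[t,T]$. ∎

## 7. Proof of Theorem 2

By (1.2), $J_\delta\to\mathcal E$ boundedly as $\delta\to0$. For $\varepsilon=0$, Proposition 9 and Gronwall's lemma therefore give (1.5).

Now let $\varepsilon>0$. By (2.3),
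$$
\mathcal E\le C(J_\delta+Y_\delta),\qquad J_\delta(0)\le C(\mathcal E(0)+Y_\delta(0)).
$$
Proposition 9, Gronwall's lemma and (6.1) give, for all $\tau\le T$ and $\delta>0$,
$$
\operatorname*{ess\,sup}_{(0,\tau)}(\mathcal E+D)+\varepsilon\int_0^\tau\|Z\|_2^2\le C\Big(\mathcal E(0)+Y_\delta(0)+\delta^2+\varepsilon\int_0^\tau\|\nabla U_\delta\|_2^2\Big).\tag{7.1}
$$
Lemma 5, the bound $\|\nabla U_\delta\|_\infty\le C/\delta$, and Theorem 1 imply
$$
\|\nabla U_\delta(t)\|_2^2\le C\min\big(\ell(t)/\delta,\ L(t)/t^2\big).\tag{7.2}
$$

**The general case.** Take $\delta=\sqrt\varepsilon$. Then we may use $\Gamma(\varepsilon)=Y_{\sqrt\varepsilon}(0)+\sqrt\varepsilon$, which tends to zero.

**The case $\ell\in L^q$, $1<q\le\infty$.** Here $L(t)\le Ct^{1-1/q}$. By the equations and Theorem 1,
$$
\|\partial_t(r,M)(t)\|_2\le C(1+\|\nabla V(t)\|_2)\le Ct^{-(1+1/q)/2}.
$$
Hence $\|V(t)-V_0\|_2^2\le Ct^{1-1/q}$. We may assume $\varepsilon\le T$, and we take $\delta=\varepsilon$. By (6.4),
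$$
Y_\varepsilon(0)\le C\|V(\varepsilon)-V_0\|_2^2+2Y_\varepsilon(\varepsilon)\le C\varepsilon^{1-1/q}.
$$
By (7.2),
$$
\varepsilon\int_0^T\|\nabla U_\varepsilon\|_2^2\le CL(\varepsilon)+C\varepsilon\int_\varepsilon^Tt^{-1-1/q}\,dt .
$$
This is at most $C\varepsilon^{1-1/q}$ if $q<\infty$, and at most $C\varepsilon\log(1/\varepsilon)$ if $q=\infty$.

**The case $V_0\in H^1$.** Now $Y_\delta(0)\le\delta^2\|\nabla V_0\|_2^2$. By (6.1) and (2.1), $\|\nabla U_\delta(t)\|_2^2\le C(1+\|\nabla V_0\|_2^2)$. Let $\delta\to0$ in (7.1). ∎

## 8. Proof of Theorem 3

**(a)** The arguments for (5.4) and (5.5), with $y=x$, give
$$
\|\rho-r\|_1+\|m-M\|_1\le C\mathcal E^{1/2},\qquad |f-F|\le C(|v-U|+\mathcal E^{1/2}).
$$
These use only (1.3). Together with (1.2), they show that the energy and the work $\int\langle\nu,sv\cdot f\rangle$ converge to those of $V$, uniformly for a.e. time. The initial energies also converge. So $V$ satisfies the energy inequality at a.e. time. Weak lower semicontinuity of the energy in $(r,M)$ gives (E).

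**(b)** Fix a smooth function $\bar\rho>0$, a vector $\xi$, and $N>0$. Classical local existence [Ma] provides a smooth solution $\mathcal U(\tau)=(\rho,m)(\tau)$ with $\mathcal U(0)=(\bar\rho,N\bar\rho\xi)$. It conserves energy and can be started at any time. Put
$$
\phi(t)=\int\eta(\bar\rho,N\xi|V(t)),\qquad W=\big(P'(r)-\tfrac12|U|^2,\ U\big).
$$
By (1.2) and the hypothesis, uniformly in $t$,
$$
\phi(t+\tau)-\tau\int\mathcal U'(0)\cdot W(t+\tau)\le e^{\int_t^{t+\tau}\lambda}\phi(t)+O(\tau^2).
$$
Summing over partitions with mesh tending to zero gives
$$
\phi(t_1)-\phi(t_0)\le\int_{t_0}^{t_1}\Big(\lambda\phi+\int\mathcal U'(0)\cdot W\Big)dt .
$$
As $N\to\infty$, uniformly in $t$,
$$
\phi=\tfrac12N^2|\xi|^2\int\bar\rho+O(N),\qquad \int\mathcal U'(0)\cdot W=-N^2\int(\xi\cdot U)(\xi\cdot\nabla\bar\rho)+O(N).
$$
Divide by $N^2$ and pass to the limit:
$$
\int_{t_0}^{t_1}\!\!\int\tfrac12\lambda|\xi|^2\bar\rho-(\xi\cdot U)(\xi\cdot\nabla\bar\rho)\ge0 .
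$$
Since $t_0,t_1,\xi,\bar\rho$ are arbitrary, (O) follows.

**(c)** Let $T=\frac12$. Let $S(t,y)$ be the $2$-periodic solution of Burgers' equation given by
$$
S=\frac yt\quad\text{for }|y|\le t,\qquad S=\frac{\operatorname{sgn}y-y}{1-t}\quad\text{for }t\le|y|\le1 .
$$
Put $r=1+\frac12S(t,x_1-2t)$ and $U=re_1$. Then $\partial_tr+2r\partial_1r=0$, so $V$ solves the Euler system with $p=\rho^3/3$. It is locally Lipschitz for $t>0$ and continuous in $L^2$, so it conserves energy. Moreover $\frac12\le r\le\frac32$, $\partial_1U_1\ge-1$, and $\|\nabla U(t)\|_2^2\ge c/t$.

Let $(\rho,u)$ be a finite-energy weak solution of (1.1) with data $V_0$. Such solutions exist for this pressure law and $d=2,3$ [Li]. For a small constant $\beta\in(0,\frac12]$, set
$$
\delta=\beta\varepsilon,\qquad\tau=\beta^2\varepsilon .
$$
Since $Y_\delta(0)\le C\delta$, estimates (7.1) and (7.2) give
$$
\varepsilon\int_0^\tau\|\nabla u\|_2^2\le C(\delta+\varepsilon\tau/\delta)=2C\delta .
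$$
Hence $\|\nabla u(t)\|_2^2\le C_1/\delta$ for a set of times $t\in(0,\tau)$ of positive measure. The constant $C_1$ is independent of $\beta$ and $\varepsilon$.

Fix such a time and put $z=4\tau e_1$. The slab $\mathcal S=\{-3\tau<x_1-2t<-\tau\}$ has measure $2^d\tau$, and on it
$$
\Delta_zU_1=\frac{1-2\tau}{1-t}\ge\frac34 .
$$
Chebyshev's inequality gives
$$
\big|\{|\Delta_zu|>\tfrac14\}\big|\le16|z|^2C_1/\delta=256\,C_1\beta\tau .
$$
Fix $\beta$ so small that this is at most $|\mathcal S|/2$. For at least half of the points $x\in\mathcal S$, we then have $|u-U|\ge\frac14$ at $x$ or at $x+z$. So $|u-U|\ge\frac14$ on a set of measure at least $|\mathcal S|/4$.

On that set $\eta(\rho,u|r,U)\ge c$, because either $\rho\ge r/2$ or $P(\rho|r)\ge c$. Therefore $\mathcal E(t)\ge c\tau=c\beta^2\varepsilon$. ∎
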